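\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[in]{fullpage}

\def\bbR{\mathbb{R}}
\newcommand{\tour}{\textit{TOURNAMENT}}
\newcommand{\contract}{\textit{CONTRACT}}
\newcommand{\cnt}{\mathit{count}}

\begin{document}

\title{A Simple $O(n\log n)$-Time Algorithm for the $k$-Center Problem in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The weighted $k$-center problem asks for $k$ points on the edges of an
$n$-vertex tree that minimize the largest weighted distance from a vertex to
its nearest chosen point. Wang and Zhang (SIAM J. Comput., 2021) solved it in
$O(n\log n)$ time with a three-phase algorithm built on sorted-matrix
searching, range queries for linear programming, and searching in line
arrangements. We obtain the same deterministic bound with a single loop, and
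our only outside tool is linear-time median selection. The decision problem is
written as a knockout tournament, the tournament is evaluated by tree
contraction, and the partly contracted tree serves as the decision procedure
for a parametric search. The same algorithm handles centers restricted to
vertices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The input to the \emph{$k$-center problem} is an integer $k\geq 1$ and a tree
$T$ with $n$ vertices, in which every edge has a positive length and every
vertex $v$ has a weight $w(v)\geq 0$. Edges are regarded as segments, so a
\emph{point} of $T$ may lie inside an edge. We write $\pi(p,q)$ for the path
joining two points and $d(p,q)$ for its length. The task is to choose a set
$Q$ of at most $k$ points, the \emph{centers}, that minimizes
$\max_{v}\min_{q\in Q} w(v)\cdot d(v,q)$, where $v$ ranges over the vertices.
The minimum, which exists by compactness, is denoted by $\lambda^*$. In the
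\emph{discrete} case only vertices may be chosen as centers.

The bound $O(n^2\log n)$ of Kariv and Hakimi~\cite{KH} was followed by
$O(kn\log n)$~\cite{JK} and by the $O(n\log^2 n\log\log n)$ bound of Megiddo
and Tamir~\cite{MT}, which Cole's technique~\cite{Cole} improves to
$O(n\log^2 n)$. The discrete case was solved in $O(n\log^2 n)$ time
in~\cite{MTZC}. Banik et al.~\cite{Banik} achieved
$O(n\log n+k\log^2 n\log(n/k))$ for unrestricted centers. Finally, Wang and
Zhang~\cite{WZ} reached $O(n\log n)$ for every $k$, in both the non-discrete
and the discrete case.

This paper gives a short new proof of the two theorems of Wang and Zhang. Our
algorithm is deterministic and, like theirs, works with unit-cost arithmetic
and comparisons on real numbers. The only result that we use without proof is
that the median of $q$ numbers can be found in $O(q)$ time~\cite{BFPRT}.

\subsection{Related Work}

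Linear time is known for $k=1$~\cite{MegLP}, more generally for every fixed
$k$~\cite{BDDfixed}, and for arbitrary $k$ when all weights are
equal~\cite{FredCenter}. The techniques of~\cite{WZ} have been carried over to
cactus graphs, with running time $O(n\log^2 n)$~\cite{BDDcactus}. On general
graphs the problem is NP-hard~\cite{KH}.

The idea of making the decision procedure faster while the search is in
progress is Frederickson's~\cite{FredPartition,FredCenter}; see
also~\cite{FZ}, and~\cite{FBS} for parametric search on graphs of bounded
tree-width. Both~\cite{WZ} and the dispersion algorithm of Gawrychowski et
al.~\cite{GKMW} apply this idea by precomputing how a bottom-up greedy
procedure crosses a fragment of the tree, and~\cite{GKMW} does so for a
hierarchy of growing fragments. These two papers are the closest to ours.

\subsection{Our Approach}

A value $\lambda\geq 0$ is \emph{feasible} if $\lambda\geq\lambda^*$, and a
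procedure deciding this is a \emph{feasibility test}. We begin by recasting
the greedy test of~\cite{KH} as a tournament on a binary tree. Each leaf starts
with one number, an affine function of $\lambda$. Each internal node passes
upward whichever of its two inputs is closer to its own depth, and scores
$0$ or $1$. The total score decides feasibility.

We evaluate the tournament by tree contraction~\cite{MR,ADKP,KD}. An edge of
the contracted tree stands for a path of matches and stores their effect in a
sorted table. We then run the contraction with $\lambda$ left unspecified, as
in Megiddo's parametric search~\cite{MegPar}. Round $j$ needs $O(j\log n)$
feasibility tests. By that time the tree has only $O((3/4)^jn)$ nodes, and
evaluating it is a feasibility test of cost $O(j(3/4)^jn)$. The sum over all
rounds is $O(n\log n)$.

It remains to build the tables quickly enough. Composing two tables by one
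binary search per entry could cost $\Theta(n\log^2 n)$ over all rounds. However,
a path of matches lets one interval of numbers through unchanged and
eliminates all others. A number that gets through needs no search, and a number
can be eliminated only once. Thus $O(n)$ searches suffice in total.

\paragraph{Remark.}
Tree contraction, parametric search, and the acceleration of the test are all
borrowed from the works cited above. Our contribution is the tournament form
of the test and the charging argument for its tables, which allow these ideas
to be combined directly. The stems, thorns and twigs of~\cite{WZ} are no longer
needed, nor are its three data-structural and searching subroutines or its
separately designed sublinear test. No sorting network is used.

\medskip
Section~\ref{sec:pre} presents the tournament and the standard way of settling
a batch of comparisons. Section~\ref{sec:tables} introduces tables, and
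Section~\ref{sec:tree} solves the $k$-center problem. The discrete case is
treated in Section~\ref{sec:discrete}.

\section{Preliminaries}
\label{sec:pre}

We first make $T$ binary, in $O(n)$ time. Root it anywhere. Replace each vertex
$v$ that has children $c_1,\ldots,c_j$, $j\geq 1$, by a descending chain of new
nodes $x_1,\ldots,x_j$ joined by edges of length zero. Hang the subtree of $c_i$
from $x_i$ by its original edge, and hang $v$ itself from $x_j$ as a leaf, by an
edge of length zero. The $n$ original vertices are now the leaves, and each of
the $n-1$ internal nodes has two children. Distances are unchanged and every
new node is at distance zero from an original vertex, so both versions of the
problem are unaffected.

From now on $T$ is this binary tree and $\gamma$ is its root. Let $T(x)$ be the
set of points of the subtree rooted at $x$, let $D(p)=d(\gamma,p)$ be the
\emph{depth} of a point $p$, and let $L$ be the total length of the edges. The
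depths of all nodes are computed once, in $O(n)$ time.

\subsection{The Feasibility Test \tour}
\label{sec:test}

Fix $\lambda\geq 0$. The \emph{radius} of a leaf $v$ is $r(v)=\lambda/w(v)$ if
$w(v)>0$, and $r(v)=L$ if $w(v)=0$. A point $p$ \emph{covers} $v$ if
$d(p,v)\leq r(v)$, and a \emph{cover} of a set of leaves is a set of points that
covers each of them. Thus $\lambda$ is feasible exactly when the set of all
leaves has a cover of size at most $k$. The \emph{key} of $v$ is
\[
  h(v)=D(v)-r(v).
\]
A point $p$ of $\pi(v,\gamma)$ covers $v$ if and only if $D(p)\geq h(v)$. The
highest such point is the \emph{top} $t(v)$ of $v$.

The leaves now play a knockout tournament, from the bottom of $T$ upward. At an
internal node $x$, the winners of the two child subtrees meet in a
\emph{match}. If their keys are $a$ and $b$, then
\begin{equation}\label{eq:match}
\begin{array}{ll}
\text{the key } \max\{a,b\} \text{ wins and the match scores } 0,
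   \quad & \text{if } a+b\leq 2D(x);\\[2pt]
\text{the key } \min\{a,b\} \text{ wins and the match scores } 1,
   \quad & \text{if } a+b> 2D(x).
\end{array}
\end{equation}
If $a=b$, either leaf may be declared the winner. A leaf is \emph{selected} if it
loses a match of score $1$ or wins the whole tournament. The number of selected
leaves is therefore one more than the total score.

\begin{lemma}\label{lem:test}
The tops of the selected leaves form a minimum cover of all leaves. Hence
$\lambda$ is feasible if and only if the total score is less than $k$.
\end{lemma}
\begin{proof}
Play the matches one at a time, in post-order. At any moment let $A$ be the set
of leaves that have not yet lost, and let $s(A)$ be the number of selected
leaves in $A$. We prove the following claim by induction backward in time:
\emph{the tops of the selected leaves in $A$ cover $A$, and every cover of $A$
has at least $s(A)$ points.} At the end $A$ is a single selected leaf, and the
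claim is clear. At the beginning it is the lemma.

Consider the match at $x$, and let $A$ and $A'$ be the sets before and after it.
The contestants $u$ and $v$ are the only leaves of $A$ in $T(x)$. Put
\[
 \alpha=h(u)-D(x)=d(u,x)-r(u),\qquad \beta=h(v)-D(x)=d(v,x)-r(v),
\]
and choose the names so that $\alpha\leq\beta$. We use three facts. The first
two follow from the triangle inequality, because any path between $T(x)$ and
its complement passes through $x$. The third follows from the definition of the
top.
\begin{enumerate}
\item[(a)] If $p\in T(x)$ and $d(p',x)\leq d(p,x)$, then $p'$ covers every leaf
outside $T(x)$ that $p$ covers.
\item[(b)] Every point $p$ with $d(p,x)\leq-\alpha$ covers $u$. If $p$ covers
$u$, then $d(p,x)\geq\alpha$, and if moreover $p\notin T(x)$, then
$d(p,x)\leq-\alpha$.
\item[(c)] Let $p_u$ be the lower of the two points $t(u)$ and $x$ on
$\pi(u,\gamma)$. Then $p_u$ covers $u$, and $d(p_u,x)=\max\{\alpha,0\}$.
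\end{enumerate}
Facts (b) and (c) also hold with $v$ and $\beta$ in place of $u$ and $\alpha$.

\paragraph{The case $\alpha+\beta\leq 0$.}
Here $\alpha\leq 0$, $A'=A\setminus\{u\}$, and $u$ is not selected. So
$s(A)=s(A')$, and the lower bound for $A'$ applies to $A$. By induction $v$ is
covered by $t(z)$ for some selected $z\in A'$. If $t(z)\notin T(x)$, then
$d(t(z),x)\leq-\beta\leq-\alpha$ by (b). If $t(z)\in T(x)$, then $z\in T(x)$,
so $z=v$ and $d(t(z),x)=\max\{\beta,0\}\leq-\alpha$ by (c). In both situations
$t(z)$ covers $u$ as well, by (b).

\paragraph{The case $\alpha+\beta>0$.}
Here $\beta>0$, $\beta\geq|\alpha|$, and $A'=A\setminus\{v\}$. The leaf $v$ is
selected, and its own top covers it. For the lower bound, let $Q$ be a cover of
$A$ in which $p$ covers $u$ and $q$ covers $v$. No point covers both leaves,
since $d(u,v)=d(u,x)+d(x,v)>r(u)+r(v)$. By (b), $q\in T(x)$ and
$d(q,x)\geq\beta$. If $p\in T(x)$, replace $p$ by $p_u$. By (b) and (c) this
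does not increase its distance from $x$, so $Q$ is still a cover by (a). Whether
or not $p$ was replaced, we now have
$d(p,x)\leq|\alpha|\leq\beta\leq d(q,x)$. By (a), $Q\setminus\{q\}$ covers $A'$.
Hence $|Q|\geq s(A')+1=s(A)$.
\qed
\end{proof}

We call this test \tour. It takes $O(n)$ time and can report the cover within
the same bound. Indeed, the top of a selected leaf lies on the path along which
that leaf advanced (for a loser, because $\beta>0$), and these paths are
edge-disjoint, so we can walk up each of them. It therefore suffices to compute
$\lambda^*$.

\subsection{Settling a Batch of Comparisons}

A \emph{range} is an open interval $(\lambda_1,\lambda_2)$ with
$0\leq\lambda_1<\lambda^*\leq\lambda_2$. A comparison between two affine
functions of $\lambda$ is \emph{settled} if its outcome ($<$, $=$, or $>$) is the
same throughout the current range. A \emph{batch} is a set of comparisons that
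can all be written down before the outcome of any of them is needed. The next
lemma is the usual step of parametric search~\cite{MegPar}.

\begin{lemma}\label{lem:batch}
The range can be shrunk so as to settle a batch of $q$ comparisons, and their
outcomes can be found, in $O(q)$ time plus $O(\log(q+1))$ feasibility tests.
Every tested value lies in the current range.
\end{lemma}
\begin{proof}
An unsettled comparison concerns two lines that cross at a value inside the
range. List these values and test their median $\mu$. Set $\lambda_2=\mu$ if
$\mu$ is feasible, and $\lambda_1=\mu$ otherwise. At least half of the listed
values are now outside the range; discard them and repeat. When none remains,
read off all outcomes at the midpoint of the range. The time spent on the
shrinking lists is a geometric sum.
\qed
\end{proof}

\section{The Tables for Paths}
\label{sec:tables}

Suppose that a key travels up a path of $T$ and that its opponents along the
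path are known. Then the key that comes out and the score of the path are
functions of the key that goes in. This section shows how to store and compose
such functions. All numbers here are ordinary reals.

\subsection{The Table of a Match}

A \emph{table} $f$ is a sorted array of nonempty intervals, called
\emph{pieces}, that partition $\bbR$. Every piece is open on the left and,
except for the last, closed on the right. A piece carries an integer score and
is either \emph{transparent} or \emph{constant}. A constant piece points to a
\emph{token}, which is a record holding one number. Several pieces of a table may
point to the same token, but different tables never share one. The number of
pieces is denoted by $|f|$.

To \emph{look up} a number $a$ in $f$, we find the piece containing $a$ by
binary search. The result is the score of that piece together with an
\emph{output}, which is $a$ itself if the piece is transparent, and the number in
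its token otherwise.

Consider the match at $x$ when one key $b$ is known, and put $b'=2D(x)-b$. By
\eqref{eq:match}, its dependence on the other key $a$ is given by the following
table $M_{x,b}$. It uses one new token, which holds $b$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{piece} & \text{output} & \text{score}\\ \hline
a\leq\min\{b,b'\} & b & 0\\
\min\{b,b'\}<a\leq\max\{b,b'\} & a\ \text{(transparent)}
      & 0\text{ if }b<b',\ \ 1\text{ if }b>b'\\
a>\max\{b,b'\} & b & 1
\end{array}
\]
The middle piece is left out if $b=b'$. Building $M_{x,b}$ takes one comparison.

\subsection{Composing Two Tables}

The \emph{composition} $g\circ f$ looks up its input in $f$, looks up the
resulting output in $g$, and adds the two scores. Once it is built, it replaces
$f$ and $g$. A token of $f$ is \emph{lost} if $g\circ f$ does not use it.

\begin{lemma}\label{lem:compose}
Let $f$ and $g$ be tables with at most two transparent pieces each. A table for
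$g\circ f$ can be built, without creating tokens, so that the following hold.
\begin{enumerate}
\item $|g\circ f|\leq|f|+|g|-1$.
\item Its transparent pieces are the nonempty intersections of a transparent
piece of $f$ with a transparent piece of $g$.
\item The time is $O(|f|+|g|+e\log(|g|+1))$, where $e$ is the number of lost
tokens. The comparisons form $O(\log(|g|+1))$ batches of size $O(|f|+|g|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the distinct tokens of $f$ in $O(|f|)$ time by marking them. In a first
batch, compare the ends of the transparent pieces of $f$ with all endpoints in
$g$, and compare each token of $f$ with the ends of the transparent pieces of
$g$. Then, for each token that lies in no transparent piece of $g$, find the piece
of $g$ containing it by one binary search. These searches advance in lockstep,
one comparison each per batch.

We can now write down $g\circ f$ from left to right, in $O(|f|+|g|)$ time and
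with no further comparison.
\begin{itemize}
\item Let $I$ be a constant piece of $f$ whose token lies in the piece $J$ of
$g$. Then $I$ remains a constant piece, and the score of $J$ is added to its
score. It keeps its token if $J$ is transparent, and takes the token of $J$
otherwise.
\item A transparent piece $I$ of $f$ is replaced by its nonempty intersections
$I\cap J$ with the pieces $J$ of $g$. The piece $I\cap J$ is transparent if $J$
is, and takes the token of $J$ otherwise. Its score is the sum of the scores of
$I$ and $J$.
\end{itemize}
This table represents the composition and satisfies statement~2. Each of its
endpoints is an endpoint in $f$ or in $g$, which gives statement~1. A token
that needed a binary search lies in a constant piece of $g$, so all pointers to
it were redirected and it is lost. There are thus at most $e$ searches, which
gives statement~3.
\qed
\end{proof}

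\section{Solving the $k$-Center Problem on $T$}
\label{sec:tree}

We first describe an algorithm \contract\ that computes the total score for a
given $\lambda$. It is slower than \tour, but it has few batches, and its
intermediate states can be evaluated quickly. We then run it without knowing
$\lambda$.

\subsection{Contracting the Tree}

A \emph{contracted tree} is a rooted binary tree on a subset of the nodes of $T$,
in which every internal node has two children, together with an integer $\cnt$
and a table $f_y$ at every node $y$. We think of $f_y$ as lying on the edge
above $y$, even when $y$ is the root. The tree is \emph{evaluated} from the bottom
up. A leaf $v$ produces its key $h(v)$, and an internal node $x$ produces the
winner of the match~\eqref{eq:match} between the numbers sent by its children.
Each node $y$ looks up the number it produced in $f_y$ and sends the output
upward. The \emph{value} of the contracted tree is $\cnt$ plus the scores of all
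these matches and lookups.

We start from $T$ with $\cnt=0$, where every table is a single transparent piece
of score $0$. The value is then the total score of the tournament.

Let $x$ be an internal node with a leaf child $v$, and let $y$ be its other
child. To \emph{rake} at $x$, look up $h(v)$ in $f_v$, add the score to $\cnt$,
and let $b$ be the output. Then delete $v$ and $x$, put $y$ in the place of $x$,
and set
\[
   f_y\;\leftarrow\; f_x\circ(M_{x,b}\circ f_y).
\]
The new table does exactly what the old $f_y$, the match at $x$, and $f_x$ did
in succession, so the value is unchanged. By Lemma~\ref{lem:compose}(2), every
table continues to have at most one transparent piece.

\contract\ proceeds in \emph{rounds} $j=1,2,\ldots$\,. Let $T_j$ be the
contracted tree at the start of round $j$, and let $m$ be its number of leaves.
If $m\geq2$, at least $m/2$ nodes have a leaf child. Divide these nodes into two
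classes by the parity of their number of ancestors in $T_j$, and rake at every
node of the larger class. No two of them are adjacent, so the rakes involve
disjoint triples of tables. We perform the rakes in lockstep, merging their
$i$th batches into one batch for each $i$. If $m=1$, the round is the last one:
it looks up the key of the remaining leaf in its table and adds the score to
$\cnt$, which then equals the total score.

\begin{lemma}\label{lem:contract}
\contract\ has $O(\log n)$ rounds and takes $O(n\log n)$ time. Moreover,
\begin{enumerate}
\item the comparisons of round $j$ form $O(j)$ batches of size $O(n)$;
\item $T_j$ has size $O(n)$, tables included, and can be evaluated in
$O(j(3/4)^jn)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Every round but the last removes at least a quarter of the leaves. So $T_j$ has
at most $(3/4)^{j-1}n$ leaves, and there are $O(\log n)$ rounds.

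By Lemma~\ref{lem:compose}(1), the table made by a rake has at most
$|f_x|+|f_y|+1\leq|f_x|+|f_y|+|f_v|$ pieces. Thus the total number of pieces
never grows and stays $O(n)$, and the largest table at most triples in a round.
The initial tables have at most three pieces, so those of $T_j$ have at most
$3^j$. A lookup in $T_j$ therefore takes $O(j)$ time, which proves statement~2.
A rake consists of a lookup, one comparison for $M_{x,b}$, and two compositions,
so statement~1 follows from Lemma~\ref{lem:compose}(3).

Apart from the searches for lost tokens, a round takes time linear in the size
of $T_j$, which is $O(n)$. Each of those searches takes $O(\log n)$ time. A lost
token belongs to no table afterward, so it is lost only once. Only $O(n)$
tokens ever exist, because each of the $n-1$ rakes creates one. The total time
is $O(n\log n)$.
\qed
\end{proof}

\subsection{Computing $\lambda^*$}

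We first test $\lambda=0$ with \tour. If it is feasible, then $\lambda^*=0$.
Otherwise $(0,\,L\cdot\max_v w(v))$ is a range, since a single center placed
anywhere achieves its upper end.

We now run \contract\ with $\lambda$ as an indeterminate. Every real number that
it stores or compares is a key $h(v)$, a copy of an earlier number, or
$2D(x)-b$ for an earlier number $b$. Each is therefore an affine function of
$\lambda$, and we represent it by its two coefficients. The scores and $\cnt$
are plain integers. The course of the algorithm depends on $\lambda$ only through
the outcomes of its comparisons, and we obtain these batch by batch from
Lemma~\ref{lem:batch}. Since the range only shrinks, the following invariant
holds.
\begin{quote}
For every $\lambda$ in the current range, substituting $\lambda$ into the run so
far gives the run of \contract\ on that value of $\lambda$.
\end{quote}

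The feasibility tests are supplied by the run itself. At the start of round $j$
we save a copy of $T_j$, in $O(n)$ time. Any value $\lambda$ tested during the
round lies in the current range. By the invariant, the value of $T_j$ at this
$\lambda$ is the total score of the tournament for $\lambda$. So, by
Lemma~\ref{lem:test}, we can test $\lambda$ by evaluating the copy and checking
whether its value is less than $k$. We substitute $\lambda$ only into those
numbers that the evaluation actually reads, so the test takes $O(j(3/4)^jn)$
time. Algorithm~\ref{algo:main} shows the whole procedure.

\begin{algorithm}[h]
\caption{Computing $\lambda^*$}
\label{algo:main}
\KwIn{The binary tree $T$ and an integer $k\geq1$}
\KwOut{The optimal value $\lambda^*$}
\BlankLine
\lIf{\em \tour\ accepts $\lambda=0$}{\Return $0$}
$(\lambda_1,\lambda_2)\leftarrow(0,\,L\cdot\max_v w(v))$\;
Set up the contracted tree $T_1$, with keys that are affine functions of $\lambda$\;
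\For{\em each round $j=1,2,\ldots$ of \contract}{
  Save a copy of $T_j$\;
  Carry out the round, settling each batch by Lemma~\ref{lem:batch} and
  answering each feasibility test by evaluating the copy\;
}
\Return $\lambda_2$\;
\end{algorithm}

\begin{theorem}\label{theo:main}
An optimal solution of the weighted $k$-center problem on a tree with $n$
vertices can be computed deterministically in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
Assume $\lambda^*>0$. When the run ends, the invariant shows that the single
integer $\cnt$ is the total score for every $\lambda\in(\lambda_1,\lambda_2)$. By
Lemma~\ref{lem:test}, these values are all feasible or all infeasible. Those in
the nonempty interval $(\lambda_1,\lambda^*)$ are infeasible, so all of them are.
As $\lambda^*\leq\lambda_2$, this forces $\lambda^*=\lambda_2$. One call to
\tour\ with $\lambda=\lambda^*$ then produces the centers.

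Outside the feasibility tests, the run costs a constant factor more than
\contract, by Lemma~\ref{lem:batch}, plus $O(n)$ per round for the copy. This is
$O(n\log n)$ by Lemma~\ref{lem:contract}. Round $j$ has $O(j)$ batches, each
batch needs $O(\log n)$ tests, and each test takes $O(j(3/4)^jn)$ time. All tests
together therefore take
\[
  O\Bigl(n\log n\cdot\sum_{j\geq1}j^2(3/4)^j\Bigr)=O(n\log n)
\]
time.
\qed
\end{proof}

\section{The Discrete $k$-Center Problem}
\label{sec:discrete}

We now require the centers to be nodes of $T$. Accordingly, covers consist of
nodes, and the top $t(v)$ is the highest \emph{node} of $\pi(v,\gamma)$ that covers
$v$. One rule is added to the tournament: when a key $a$ moves from a node $y$ to
its parent $x$ and $D(x)<a\leq D(y)$, it is \emph{rounded} to $D(y)$.

\subsection{The Feasibility Test}

\begin{lemma}\label{lem:dtest}
With rounding, Lemma~\ref{lem:test} holds in the discrete case.
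\end{lemma}
\begin{proof}
We view the rounding of the key of $v$ on the edge above $y$ as reducing $r(v)$ to
$d(v,y)$, so that the key is always $D(v)-r(v)$. We repeat the backward induction
of Lemma~\ref{lem:test}, using the current radii and treating each rounding as an
additional step.

A rounding takes place exactly when $y$ covers $v$ and its parent does not, that
is, when $y=t(v)$. This is still true after the rounding, so tops never change. At
this moment $v$ is the only leaf of $A$ in $T(y)$, and every node that covers $v$
lies in $T(y)$. By fact (a), applied at $y$, a center that covers $v$ can be moved
to $y$ without uncovering any leaf of $A$. Hence the rounding does not change the
minimum size of a cover of $A$. Also, a cover for the reduced radius is a cover
for the earlier one. So the claim passes backward through a rounding.

For a match at $x$, facts (a) and (b) are as before, and the replacement point
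$p_u$ is a node. It remains to check the distance in fact (c). If $\alpha\leq0$,
then $x$ covers $u$, and $p_u=x$. If $\alpha>0$, then $t(u)$ is strictly below $x$,
so the key of $u$ has already been rounded to $D(t(u))$, and $d(p_u,x)=\alpha$. The
same holds for $v$. The two cases of the induction now apply word for word.
\qed
\end{proof}

As before, the test finds the total score and the cover in $O(n)$ time.

\subsection{Solving the Problem in $T$}

Rounding is itself described by a table. For a node $y$ with parent $x$, let the
initial table $f_y$ consist of the transparent piece $(-\infty,D(x)]$, the
constant piece $(D(x),D(y)]$ with a token holding $D(y)$, and the transparent piece
$(D(y),\infty)$, all of score $0$. The middle piece is left out if it is empty. For
the root of a contracted tree, we read the depth of the missing parent as $0$.
With these initial tables, the value of $T_1$ is the total score with rounding.

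\begin{lemma}\label{lem:two}
Every table built by \contract\ has at most two transparent pieces.
\end{lemma}
\begin{proof}
We show that if $x$ is the current parent of $y$, then $f_y$ has at most one
\emph{low} transparent piece, contained in $(-\infty,D(x)]$, at most one
\emph{high} transparent piece, contained in $(D(y),\infty)$, and no other. This is
true initially. Consider a rake at $x$, whose parent is $z$, and apply
Lemma~\ref{lem:compose}(2). Since $M_{x,b}$ has at most one transparent piece,
$M_{x,b}\circ f_y$ has the same property as $f_y$. Its low piece misses the high
piece of $f_x$, which lies in $(D(x),\infty)$. Its high piece misses the low piece
of $f_x$, which lies in $(-\infty,D(z)]$. So the new table has at most two
transparent pieces: the intersection of the low pieces, which lies in
$(-\infty,D(z)]$, and that of the high pieces, which lies in $(D(y),\infty)$.
\qed
\end{proof}

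\begin{theorem}\label{theo:discrete}
An optimal solution of the discrete weighted $k$-center problem on a tree with
$n$ vertices can be computed deterministically in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{algo:main} with the initial tables above and with rounding in
\tour. By Lemma~\ref{lem:two}, Lemma~\ref{lem:compose} applies to every
composition. The initial tables have at most three pieces each and $O(n)$ tokens
in total, so the proof of Lemma~\ref{lem:contract} remains valid. The numbers they
contain are depths, which are constant, and hence affine, functions of $\lambda$.
The proof of Theorem~\ref{theo:main} now goes through with Lemma~\ref{lem:dtest}
in place of Lemma~\ref{lem:test}.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKP}
K.~Abrahamson, N.~Dadoun, D.G. Kirkpatrick, and T.~Przytycka.
A simple parallel tree contraction algorithm.
\emph{Journal of Algorithms}, 10:287--302, 1989.

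\bibitem{Banik}
A.~Banik, B.~Bhattacharya, S.~Das, T.~Kameda, and Z.~Song.
The $p$-center problem in tree networks revisited.
In \emph{Proc. 15th SWAT}, 2016. arXiv:1604.07535.

\bibitem{BDDfixed}
B.~Bhattacharya, S.~Das, and S.R. Dev.
The weighted $k$-center problem in trees for fixed $k$.
\emph{Theoretical Computer Science}, 906:64--75, 2022.

\bibitem{BDDcactus}
B.~Bhattacharya, S.~Das, and S.R. Dev.
A subquadratic time algorithm for the weighted $k$-center problem on cactus graphs.
arXiv:2303.17204, 2023.

\bibitem{BFPRT}
M.~Blum, R.W. Floyd, V.~Pratt, R.L. Rivest, and R.E. Tarjan.
Time bounds for selection.
\emph{Journal of Computer and System Sciences}, 7:448--461, 1973.

\bibitem{Cole}
R.~Cole.
Slowing down sorting networks to obtain faster sorting algorithms.
\emph{Journal of the ACM}, 34:200--208, 1987.

\bibitem{FBS}
D.~Fern\'andez-Baca and G.~Slutzki.
Optimal parametric search on graphs of bounded tree-width.
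\emph{Journal of Algorithms}, 22:212--240, 1997.

\bibitem{FredPartition}
G.N. Frederickson.
Optimal algorithms for tree partitioning.
In \emph{Proc. 2nd SODA}, pages 168--177, 1991.

\bibitem{FredCenter}
G.N. Frederickson.
Parametric search and locating supply centers in trees.
In \emph{Proc. 2nd WADS}, pages 299--319, 1991.

\bibitem{FZ}
G.N. Frederickson and S.~Zhou.
Optimal parametric search for path and tree partitioning.
arXiv:1711.00599, 2017.

\bibitem{GKMW}
P.~Gawrychowski, N.~Krasnopolsky, S.~Mozes, and O.~Weimann.
Dispersion on trees.
In \emph{Proc. 25th ESA}, 2017. arXiv:1706.09185.

\bibitem{JK}
M.~Jeger and O.~Kariv.
Algorithms for finding $P$-centers on a weighted tree (for relatively small $P$).
\emph{Networks}, 15:381--389, 1985.

\bibitem{KH}
O.~Kariv and S.L. Hakimi.
An algorithmic approach to network location problems. I: The $p$-centers.
\emph{SIAM Journal on Applied Mathematics}, 37:513--538, 1979.

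\bibitem{KD}
S.R. Kosaraju and A.L. Delcher.
Optimal parallel evaluation of tree-structured computations by raking.
In \emph{Proc. 3rd Aegean Workshop on Computing}, pages 101--110, 1988.

\bibitem{MegPar}
N.~Megiddo.
Applying parallel computation algorithms in the design of serial algorithms.
\emph{Journal of the ACM}, 30:852--865, 1983.

\bibitem{MegLP}
N.~Megiddo.
Linear-time algorithms for linear programming in $R^3$ and related problems.
\emph{SIAM Journal on Computing}, 12:759--776, 1983.

\bibitem{MT}
N.~Megiddo and A.~Tamir.
New results on the complexity of $p$-center problems.
\emph{SIAM Journal on Computing}, 12:751--758, 1983.

\bibitem{MTZC}
N.~Megiddo, A.~Tamir, E.~Zemel, and R.~Chandrasekaran.
An $O(n\log^2 n)$ algorithm for the $k$th longest path in a tree with
applications to location problems.
\emph{SIAM Journal on Computing}, 10:328--337, 1981.

\bibitem{MR}
G.L. Miller and J.H. Reif.
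Parallel tree contraction and its application.
In \emph{Proc. 26th FOCS}, pages 478--489, 1985.

\bibitem{WZ}
H.~Wang and J.~Zhang.
An $O(n\log n)$-time algorithm for the $k$-center problem in trees.
\emph{SIAM Journal on Computing}, 50:602--635, 2021. arXiv:1705.02752.

\end{thebibliography}

\end{document}
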